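\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FL}{F_{\mathrm{L}}}
\newcommand{\FLL}{F_{\mathrm{LL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title{The universal density functional\\ is QMA-hard under Karp reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In density functional theory, the universal functional gives the least kinetic plus Coulomb energy of electrons with a prescribed density. Schuch and Verstraete proved it QMA-hard with a Turing reduction that uses magnetic fields. Broadbent and Grilo asked whether it is QMA-hard under Karp reductions. We show that it is. The result holds for electrons in $\R^3$ with the exact Coulomb interaction, for the ordinary spin-summed density, and for both the Levy--Lieb and the Lieb functional. Hence the spin-density functional and the exchange-correlation functional are QMA-hard under Karp reductions as well. We then consider a robust version of the problem in which the density is a table of occupation numbers that must be matched approximately, and we prove that this version is QMA-complete. Our reduction adapts an idea from the random assignment problem: a solution combined with its negation has marginals that can be written down without knowing the solution.
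\end{abstract}

\begin{keyword}
Density functional theory \sep marginal problems \sep QMA-completeness
\end{keyword}

\maketitle

Density functional theory is the standard method for computing the electronic structure of matter. It rests on the observation that the ground-state energy of $N$ electrons can be found by minimizing over densities on $\R^3$ in place of wave functions on $\R^{3N}$~\cite{HK64,KS65}.

The \emph{universal functional} $F$ assigns to a density $\rho$ the least kinetic plus Coulomb energy of an $N$-electron state whose density is $\rho$~\cite{Levy79,Lieb83}. The ground-state energy in an external potential $v$ is the infimum of $F(\rho)+\int v\rho$. Since $F$ does not depend on $v$, one efficient procedure for $F$ would serve for every molecule and every solid.

In this paper, we study \emph{the complexity of a single evaluation of $F$}. Schuch and Verstraete~\cite{SV09} showed that the functional is hard for QMA, the quantum analogue of NP (see also~\cite{WSV14}). They encode a hard problem in a magnetic field, so their functional takes the spin density as its argument. They then recover the energy by convex optimization, which makes many adaptive calls to the functional. The first hardness proofs for consistency of local density matrices~\cite{Liu06} and for $N$-representability~\cite{LCV07} were Turing reductions of the same kind. Broadbent and Grilo~\cite{BG22} found a Karp (many-one) reduction for the consistency problem, and asked for one for $N$-representability and for the universal functional. The question is also recorded by O'Gorman, Irani, Whitfield and Fefferman~\cite{OIWF22}. For later work on $N$-representability, see~\cite{KR24}. To the best of our knowledge, the question about the functional has remained open.

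More is known about the ground-state energy. It is QMA-complete in a fixed basis without magnetic fields~\cite{OIWF22}, and two recent preprints show that it is QMA-hard in the continuum for clamped nuclei~\cite{OAI26a,OAI26b}. In these problems the input is a basis or a potential. A Karp reduction to $F$ faces two further obstacles. Firstly, it must output the density of a low-energy state that it cannot compute. Secondly, it has no control over the Hamiltonian, so the whole instance must be carried by that one density.

The first obstacle has a classical counterpart. Aziz, Mackenzie, Xia and Ye~\cite{AMXY14} proved that it is NP-complete to test whether a random assignment is a lottery over Pareto optimal assignments. In their reduction every variable is a pair of objects held with probability $1/2$ each. A satisfying valuation and its negation average to this fixed matrix, whatever the valuation is. The fixed marginals also turn one-sided prohibitions into equalities. We carry both devices over to electrons. A variable becomes a pair of degenerate orbitals, and the lottery becomes a superposition of a ground state and its negation.

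\paragraph{Contributions}
We first show that evaluating the universal functional is QMA-hard under Karp reductions. No basis, lattice, magnetic field or external potential is part of the input. The same reduction works for the Levy--Lieb functional, the Lieb functional, the spin-density functional and the exchange-correlation functional.

We then show that the hardness depends neither on matching the density exactly nor on the way the density is described. If the density is given by its occupation numbers on a grid, with an inverse-polynomial tolerance, the problem is QMA-complete. Table~\ref{tab:summary} compares the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Quantity & Input & Complexity & Reduction & Source\\
\midrule
Ground energy & basis & QMA-complete & Karp & \cite{OIWF22}\\
Ground energy & nuclei & QMA-hard & Karp & \cite{OAI26a,OAI26b}\\
Functional & spin density & QMA-hard & Turing & \cite{SV09}\\
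\midrule
Functional & density & QMA-hard & Karp & Theorem~\ref{th:main}\\
Functional & spin density & QMA-hard & Karp & Corollary~\ref{cor:spin}\\
Robust functional & table & QMA-complete & Karp & Theorem~\ref{th:robust}\\
\bottomrule
\end{tabular}
\caption{Earlier results and results of this paper.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\paragraph{Electronic setting}
A \emph{pure state} of $N$ electrons is a unit vector in $\bigwedge^N L^2(\R^3;\mathbb{C}^2)$ of finite kinetic energy. A \emph{state} $\Gamma$ is a mixture of pure states, again of finite kinetic energy. Its \emph{density} $\rho_\Gamma$ is summed over spins and integrates to $N$. We say that $\Gamma$ is \emph{supported} in a set if $\rho_\Gamma$ vanishes outside that set. In atomic units, the kinetic and Coulomb energies are
\[
T=-\frac12\sum_{k=1}^N\Delta_k,\qquad W=\sum_{k<l}\frac1{|x_k-x_l|}.
\]
We write $T(\Gamma)$ and $W(\Gamma)$ for their expectations, and put
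\[
\En_\lambda(\Gamma)=T(\Gamma)+\lambda W(\Gamma).
\]
The \emph{energy} of $\Gamma$ is $\En_1(\Gamma)$. The \emph{Lieb functional} $\FL(\rho)$ is the infimum of the energy over states with density $\rho$. The \emph{Levy--Lieb functional} $\FLL(\rho)$ is the infimum over pure states with density $\rho$. Thus $\FL\le\FLL$.

A change of variables gives the following.

\begin{fact}\label{fact:scale}
Shrinking all lengths by a factor $\lambda$ is a bijection on states. It sends a state $\Gamma$ of density $\rho$ to a state of density $\lambda^{-3}\rho(x/\lambda)$ and energy $\lambda^{-2}\En_\lambda(\Gamma)$.
\end{fact}

We also use the standard bound
\begin{equation}\label{eq:grad}
\int_S|\nabla\rho_\Gamma|\le 2\Big(2T(\Gamma)\int_S\rho_\Gamma\Big)^{1/2}\qquad(S\subseteq\R^3),
\end{equation}
which follows from the Cauchy--Schwarz inequality.

\paragraph{Computational setting}
A family of densities is \emph{explicit} if two conditions hold. Each member has a finite description from which $\rho(x)$ can be computed to any number of bits in polynomial time. The diameter of its support and its Lipschitz constant are polynomial in $N$.

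We reduce from the antiferromagnetic XY model. Below, $X_i,Y_i,Z_i$ are the Pauli operators on qubit $i$.

\begin{fact}[Piddock and Montanaro~\cite{PM17}]\label{fact:xy}
Let
\[
H=\sum_{1\le i<j\le n}J_{ij}(X_iX_j+Y_iY_j)
\]
with nonnegative, polynomially bounded rational weights, and let $E_H$ be its least eigenvalue. Given $\alpha<\beta$ with $\beta-\alpha\ge1/\poly(n)$, deciding whether $E_H\le\alpha$ or $E_H\ge\beta$ is QMA-complete under Karp reductions.
\end{fact}

After rescaling $H$ and adding idle qubits, we may assume that $J_{ij}\in[0,1]$, that $\beta-\alpha\ge1/n$, and that $n$ exceeds any given constant. We may also assume $|\alpha|,|\beta|\le n^2$, because $\|H\|<n^2$.

\paragraph{A solution and its negation}
The next fact plays the role that the half-and-half lottery plays in~\cite{AMXY14}.

\begin{fact}\label{fact:neg}
$H$ has a ground state $\xi$ with $\langle\xi,X_i\xi\rangle=\langle\xi,Y_i\xi\rangle=0$ for all $i$.
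\end{fact}

Indeed, conjugation by $Z_1\cdots Z_n$ negates every $X_i$ and $Y_i$, and so fixes $H$. If $\xi_0$ is a ground state, one of the vectors $\xi_0\pm Z_1\cdots Z_n\xi_0$ is nonzero. It is a ground state and an eigenvector of $Z_1\cdots Z_n$, so the stated expectations vanish.

\begin{example}[Two qubits]
Let $H=X_1X_2+Y_1Y_2$, and let $|\pm\rangle$ be the eigenvectors of $X$. The ground state is $(|{+-}\rangle-|{-+}\rangle)/\sqrt2$. It superposes a valuation and its negation. Each qubit on its own is a fair coin, and the energy $-2$ lies entirely in the correlation.
\end{example}

\section{The universal functional}

We want each qubit to be an electron that can occupy either of two orbitals at the same kinetic cost. A lone electron cannot do this, because it prefers the nodeless orbital $\sqrt\rho$. We therefore confine three electrons to a thin cylindrical shell. Two fill the nodeless orbital, and the exclusion principle pushes the third into a pair of orbitals that circulate in opposite directions. We work at high density, where the Coulomb energy is a small perturbation~\cite{GL93}. It then couples the shells by an XY interaction.

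To realize an arbitrary interaction graph, we give each orbital one private lobe and one lobe for each other qubit. Orbitals of this shape were used in~\cite{OIWF22}, where they are supplied as a basis and interact by hopping. Here they interact electrostatically, and we have to prove that the density alone forces the electrons into them.

\begin{theorem}\label{th:main}
Let $F$ be $\FL$ or $\FLL$. Given an explicit density $\rho$ and rationals $a,b$ with $b-a\ge1$, deciding whether $F(\rho)\le a$ or $F(\rho)\ge b$ is QMA-hard under Karp reductions.
\end{theorem}

\begin{proof}
Let $(H,\alpha,\beta)$ be an instance as above, and let $N=3n$. All constants in $O$, $\Omega$ and $\Theta$ are absolute. We fix
\begin{gather*}
\delta=n^{-2},\qquad \varepsilon=n^{-8},\qquad D=n^{8},\qquad L=(n^2+1)D,\\
M=n^{10},\qquad \kappa=n^{43},\qquad \lambda=n^{-73},\qquad w=n^{-81}.
\end{gather*}
We build a density $\rho$, estimate the infimum of $\En_\lambda$ over states with that density, and apply Fact~\ref{fact:scale} at the end.

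\medskip\noindent\emph{The density.}
We use cylindrical coordinates $(r,\theta,z)$. For $i=1,\dots,n$, let $r_i=1+2iw$ and define
\[
\Lambda_i=\{r_i<r<r_i+w,\ 0<z<L\},\qquad u_i(r)=\sqrt{2/w}\,\sin\frac{\pi(r-r_i)}{w}.
\]
The \emph{shells} $\Lambda_i$ have disjoint closures. Let $\Lambda$ be their union. On $\Lambda$ we have $1\le r\le1+3nw$.

For the angular direction, let $\ell=2\pi/3$ and $\omega=e^{\im\ell}$. We use a Kronig--Penney ring~\cite{KP31} with three barriers, given by the quadratic form
\[
A(g)=\int_0^{2\pi}|g'|^2\,d\theta+\kappa\sum_{s=0}^2|g(s\ell)|^2
\]
on $2\pi$-periodic functions.

\begin{claim}\label{cl:ang}
The form $A$ has exactly three eigenvalues below $9/4$. They satisfy $\mu_0<\mu_1=\mu_{-1}$, and both $\mu_1-\mu_0$ and $9/4-\mu_1$ are $\Theta(1/\kappa)$. There are normalized eigenfunctions $g_m$ such that $g_{-m}=\overline{g_m}$, $g_m(\theta+\ell)=\omega^mg_m(\theta)$, and
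\[
g_m(\theta)=\pi^{-1/2}\sin(3\theta/2)+O(1/\kappa)\qquad(0\le\theta\le\ell).
\]
\end{claim}

\begin{proof}
The form commutes with rotation by $\ell$. We may therefore treat separately the sectors $g(\theta+\ell)=\omega^mg(\theta)$ for $m\in\{-1,0,1\}$. In each sector, the functions with $g(0)=0$ form a subspace of codimension one. On it $A(g)\ge(\pi/\ell)^2\|g\|^2=\frac94\|g\|^2$. Hence each sector has at most one eigenvalue below $9/4$.

For $0<k<3/2$, put
\[
g(\theta)=e^{-\im m\ell/2}\sin k(\ell-\theta)+e^{\im m\ell/2}\sin k\theta\qquad(0\le\theta\le\ell),
\]
and extend $g$ by the rule of sector $m$. The extension is continuous. It is an eigenfunction with eigenvalue $k^2$ exactly when $g'(0^+)-g'(0^-)=\kappa g(0)$, that is, when
\[
2k(\cos m\ell-\cos k\ell)=\kappa\sin k\ell .
\]
By the intermediate value theorem, this equation has a root
\[
k_m=\frac32-\frac{3(1+\cos m\ell)}{\kappa\ell}+O(\kappa^{-2}).
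\]
As $1+\cos m\ell$ equals $2$ for $m=0$ and $1/2$ for $m=\pm1$, the statements about $\mu_m=k_m^2$ follow. Finally, $g=2\cos(m\ell/2)\sin(3\theta/2)+O(1/\kappa)$ on $[0,\ell]$, and we normalize.
\end{proof}

The weights of $H$ enter through the $z$ direction. For $i\le j$, define the \emph{station} $z_{ij}=z_{ji}=((i-1)n+j)D$. Let
\[
\gamma_{ij}=\delta J_{ij}\ \ (i<j),\qquad \gamma_{ij}=\delta\ \ (i>j),\qquad \gamma_{ii}=1-\varepsilon-\sum_{j\ne i}\gamma_{ij}.
\]
Then $\gamma_{ii}\ge1/2$, and $\gamma_{ij}\gamma_{ji}=\delta^2J_{ij}$ for $i<j$. Let $q(z)=\frac{128}{35}\cos^8\pi z$ for $|z|\le1/2$, and $q(z)=0$ otherwise. Let $p_0(z)=\frac2L\sin^2(\pi z/L)$ on $(0,L)$. Both integrate to one. Define
\[
p_i(z)=\varepsilon p_0(z)+\sum_{j=1}^n\gamma_{ij}\,q(z-z_{ij}),\qquad f_i=\sqrt{p_i}.
\]
So $p_i$ is a bounded probability density. Most of its mass is at the private station $z_{ii}$, and the only station that it shares with $p_j$ is $z_{ij}$.

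\begin{claim}\label{cl:long}
We have $|f_i''/f_i|\le\poly(n)$. The Dirichlet operator $-\partial_z^2+f_i''/f_i$ on $(0,L)$ has ground state $f_i$ with eigenvalue $0$, and its next eigenvalue is $\Omega(n^{-42})$.
\end{claim}

\begin{proof}
Away from the bumps $q(\cdot-z_{ij})$, we have $f_i''/f_i=-\pi^2/L^2$. On the bumps, $p_0\ge2/(L(n^2+1)^2)$. This gives the first statement, and also
\[
\varepsilon p_0\le p_i\le O(n^4L)\,p_0 .
\]
Integration by parts shows that the quadratic form of the operator at $f_i\chi$ is $\int p_i|\chi'|^2$. The Dirichlet Laplacian has ground state $\sqrt{p_0}$ and gap $3\pi^2/L^2$. Comparing the two weights as in~\cite{HS87}, we get
\[
\int p_i|\chi'|^2\ge\frac{3\pi^2\varepsilon}{L^2}\min_{c\in\mathbb{C}}\int p_0|\chi-c|^2
\ge\Omega\Big(\frac{\varepsilon}{n^4L^3}\Big)\min_{c\in\mathbb{C}}\int p_i|\chi-c|^2 .
\]
The claim follows because $L=O(n^{10})$.
\end{proof}

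Define orthonormal orbitals, vanishing outside $\Lambda_i$, by
\[
\varphi_{i,m}=r^{-1/2}u_i(r)\,g_m(\theta)\,f_i(z)\qquad(m=-1,0,1).
\]
We call $\varphi_{i,0}$ the \emph{core orbital} and $\varphi_{i,\pm1}$ the \emph{valence orbitals} of shell $i$. The density is
\begin{equation}\label{eq:rho}
\rho=\sum_{i=1}^n\rho_i,\qquad \rho_i=2\varphi_{i,0}^2+|\varphi_{i,1}|^2 .
\end{equation}
It is explicit, since the roots $k_m$ can be found by bisection. It is the density of the Slater determinant $\Phi$ that fills every core orbital with both spins and every $\varphi_{i,1}$ with spin up.

Let $\K$ be the space of $N$-electron vectors in which all core orbitals are doubly occupied and the other $n$ electrons are in valence orbitals. Let $P$ be the projection onto $\K$, and put $\ex(\Gamma)=\tr\Gamma(1-P)$.

\medskip\noindent\emph{Kinetic energy.}
Let $\eta=6nw$, so that $1-\eta\le r^{-2}\le1$ on $\Lambda$. For $\sigma\in W^{1,1}(\Lambda)$, define the linear functional
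\begin{align*}
\V_1(\sigma)={}&-\sum_i\int_{\Lambda_i}\Big(\frac1{8r^2}+\frac{f_i''}{2f_i}\Big)\sigma\,dx\\
&-\frac{(1-\eta)\kappa}{2}\sum_{s=0}^2\iint\sigma(r,s\ell,z)\,r\,dr\,dz ,
\end{align*}
where the last integrals are traces. It is defined on densities of states by~\eqref{eq:grad}.

\begin{claim}\label{cl:kin}
There is $\Delta=\Omega(n^{-43})$ such that every state $\Gamma$ supported in $\Lambda$ satisfies
\[
T(\Gamma)\ge T(\Phi)+\Delta\ex(\Gamma)+\V_1(\rho_\Gamma-\rho)-O(\lambda n^{-6}).
\]
Every unit vector $\Psi\in\K$ with density $\rho$ satisfies $T(\Psi)\le T(\Phi)+O(\lambda n^{-6})$.
\end{claim}

\begin{proof}
The natural orbitals of $\Gamma$ lie in $H^1(\R^3)$ and vanish outside the Lipschitz domain $\Lambda$. Hence they lie in $H^1_0(\Lambda)$. For $\varphi=r^{-1/2}\psi\in H_0^1(\Lambda_i)$, integration by parts gives
\[
\int|\nabla\varphi|^2dx=\int\Big(|\partial_r\psi|^2+\frac{|\partial_\theta\psi|^2}{r^2}+|\partial_z\psi|^2-\frac{|\psi|^2}{4r^2}\Big)dr\,d\theta\,dz .
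\]
Let $h$ be the one-electron Dirichlet operator that acts on $\psi$ in shell $i$ as
\[
h=\tfrac12\big[-\partial_r^2+(1-\eta)A+(-\partial_z^2+f_i''/f_i)\big].
\]
Then
\begin{equation}\label{eq:onebody}
0\le\frac12\int|\nabla\varphi|^2dx-\langle\varphi,h\varphi\rangle-\V_1(|\varphi|^2)\le\frac\eta2\int|\partial_\theta\psi|^2dr\,d\theta\,dz .
\end{equation}

The variables in $h$ separate. All core orbitals are eigenfunctions with a common eigenvalue $e_c$. All valence orbitals are eigenfunctions with a common eigenvalue $e_v=e_c+\Theta(1/\kappa)$. Every other eigenvalue is at least $e_v+\Omega(1/\kappa)$. For angular excitations this is Claim~\ref{cl:ang}. Excitations in $z$ cost $\Omega(n^{-42})$ by Claim~\ref{cl:long}, and radial excitations cost $\Omega(w^{-2})$. Both amounts are much larger than $e_v-e_c$.

It follows that $\hat h=\sum_kh_k$ has ground space $\K$ and gap $\Delta=\Omega(1/\kappa)$. The left inequality in~\eqref{eq:onebody} gives
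\[
T(\Gamma)\ge\hat h(\Gamma)+\V_1(\rho_\Gamma)\ge\hat h(\Phi)+\Delta\ex(\Gamma)+\V_1(\rho_\Gamma).
\]
On the span of the $g_m$, we have $\int|g'|^2\le A(g)\le\frac94\|g\|^2$. So the right inequality gives
\[
T(\Psi)\le\hat h(\Phi)+\V_1(\rho)+O(N\eta)
\]
for every unit vector $\Psi\in\K$ with density $\rho$. Taking $\Psi=\Phi$ in the second bound and $\Gamma=\Phi$ in the first proves both statements, since $N\eta=O(n^2w)=O(\lambda n^{-6})$.
\end{proof}

\noindent\emph{Coulomb integrals.}
Let $G(x,y)=\min\{|x-y|^{-1},M\}$, and let $W_M\le W$ be the interaction with kernel $G$. We use the bilinear form
\[
\Co(\sigma,\sigma')=\iint G(x,y)\sigma(x)\sigma'(y)\,dx\,dy
\]
and the transition densities $\tau_i=\overline{\varphi_{i,1}}\varphi_{i,-1}$. Note that $|\tau_i|=|\varphi_{i,1}|^2$.

Let $\tau_*$ be the complex measure on the cylinder $r=1$ that equals
\[
\pi^{-1}\omega^s\sin^2(3\theta/2)\,q(z)\,d\theta\,dz\quad\text{for }s\ell\le\theta<(s+1)\ell,\ s=0,1,2.
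\]
Put $c_*=\iint|x-y|^{-1}d\tau_*(x)\,d\overline{\tau_*}(y)$. This is a finite absolute constant. It is positive because the Coulomb kernel is strictly positive definite.

\begin{claim}\label{cl:int}
The following hold for $i<j$.
\begin{enumerate}
\item[(i)] Each $|\varphi_{i,m}|^2$ has Coulomb potential $O(1)$ everywhere. Every unit vector $\Psi\in\K$ satisfies $W(\Psi)-W_M(\Psi)=O(n^{-6})$.
\item[(ii)] $\Co(|\tau_i|,|\tau_j|)=O(n^{-4})$.
\item[(iii)] $\Co(\tau_i,\tau_j)=0$. The number $K_{ij}=\Co(\tau_i,\overline{\tau_j})$ is real, and $K_{ij}=c_*\delta^2J_{ij}+O(n^{-8})$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $\sigma$ is supported in $\Lambda_i$, has mass $O(1)$, and satisfies $0\le\sigma\le O(1)u_i(r)^2/r$. For fixed $r\geq 1$, a ball of radius $t\le1$ cuts out a set of $(\theta,z)$ of measure $O(t^2)$. So the ball has $\sigma$-mass $O(t^2)$. Integrating over $t$ gives, uniformly in $y$,
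\begin{equation}\label{eq:pot}
\int\frac{\sigma(x)}{|x-y|}\,dx=O(1),\qquad\int\sigma(x)\Big(\frac1{|x-y|}-G(x,y)\Big)dx=O(1/M).
\end{equation}
The same bounds hold for measures of mass $O(1)$ and bounded density on the cylinder $r=1$.

(i) The first statement is~\eqref{eq:pot}. Compress the nonnegative kernel $|x-y|^{-1}-G$ to two electrons in our $6n$ spin orbitals. Its trace, and hence its norm, is $O(n^2/M)$. Summing over pairs of electrons gives $O(n^4/M)=O(n^{-6})$.

(ii) Expand $p_i$ and $p_j$ into their summands. The terms containing $\varepsilon p_0$ contribute $O(\varepsilon)$ by~\eqref{eq:pot}. The terms at different stations contribute $O(1/D)$ in total. The remaining term is at the common station and is $O(\delta^2)$.

(iii) Rotation by $\ell$ multiplies each $\tau_i$ by $\omega^{-2}=\omega$ and preserves $G$. Thus $\Co(\tau_i,\tau_j)=\omega^2\Co(\tau_i,\tau_j)$, and this number is zero. The functions $\tau_i$ and $\tau_j$ have the same angular factor, and $G$ is even in the difference of the angles. Exchanging the two angles therefore shows that $K_{ij}$ equals its conjugate.

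As in (ii), up to $O(\varepsilon+1/D)=O(n^{-8})$ only the common station contributes to $K_{ij}$. Its coefficient is $\delta^2J_{ij}$. We turn its integral into $c_*$ in three steps. Moving both points to $r=1$ costs $O(nwM^2)$, as $G$ is $M^2$-Lipschitz in each variable. Replacing the angular factors by their limits from Claim~\ref{cl:ang} costs $O(1/\kappa)$. Removing the truncation costs $O(1/M)$. Each of these is $O(n^{-8})$.
\end{proof}

\noindent\emph{The interaction on $\K$.}
Let $\nu_i$ be the number of valence electrons in shell $i$. Let $\K_1\subseteq\K$ be the subspace on which every $\nu_i$ equals one. We identify the orbitals $\varphi_{i,1}$ and $\varphi_{i,-1}$ with the basis vectors $|0\rangle$ and $|1\rangle$ of qubit $i$. Then $\K_1$ is the tensor product of the $n$ qubits and the $n$ valence spins.

The Coulomb energy penalizes a shell with two valence electrons, but it does not penalize a shell with none. It also subjects each qubit to the field of the other shells. The next claim removes both defects by subtracting a term whose expectation is fixed by the density. Put $c=c_*\delta^2/2$, and let $\hat\rho(x)$ denote the density operator.

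\begin{claim}\label{cl:eff}
There is a real function $v$ on $\Lambda$ with $|v|=O(n)$ such that the compression to $\K$ of
\[
\widetilde W=W_M-\int v\,(\hat\rho-\rho)
\]
has the following properties. It preserves $\K_1$, and it acts there as $W_M(\Phi)+cH$ up to an operator of norm $O(n^{-6})$. Its least eigenvalue on all of $\K$ is
\[
e=W_M(\Phi)+cE_H+O(n^{-6}).
\]
\end{claim}

\begin{proof}
Let $\hat\rho_i$ be the restriction of $\hat\rho$ to $\Lambda_i$, and let $W_i$ be the truncated interaction inside $\Lambda_i$. Then
\[
W_M=\sum_iW_i+\sum_{i<j}\Co(\hat\rho_i,\hat\rho_j).
\]
All these operators preserve the number of electrons in each shell. Moreover, $P$ is the product of commuting projections $P_i$, where $P_i$ requires that shell $i$ has a full core and only valence electrons besides. We can therefore compress shell by shell.

Compressing $W_i$ gives three terms: the repulsion $\Co(\varphi_{i,0}^2,\varphi_{i,0}^2)$ within the core, a spin-independent one-electron operator on the valence orbitals, and the repulsion $V_i$ among the valence electrons. The one-electron operator has entries
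\[
2\Co(\overline{\varphi_{i,m}}\varphi_{i,m'},\varphi_{i,0}^2)-\Co(\overline{\varphi_{i,m}}\varphi_{i,0},\varphi_{i,0}\varphi_{i,m'})\qquad(m,m'=\pm1).
\]
Rotation by $\ell$ shows that the off-diagonal entries vanish. Since $\varphi_{i,-1}=\overline{\varphi_{i,1}}$, the diagonal entries are equal. Their common value $e_i$ is $O(1)$ by~\eqref{eq:pot}. Hence
\[
PW_iP=\Co(\varphi_{i,0}^2,\varphi_{i,0}^2)+e_i\nu_i+V_i\quad\text{on }\K .
\]

The set $\Lambda_i\cap\{|z-z_{ii}|\le1/2\}$ has diameter at most $3$, so $G\ge1/3$ on it. Its indicator function compresses on the valence orbitals to a multiple of the identity, and this multiple is at least $\gamma_{ii}\ge1/2$. Each pair of valence electrons in the shell therefore costs at least $1/12$. Thus $V_i\ge\nu_i(\nu_i-1)/24$, and
\begin{equation}\label{eq:penalty}
R_i:=V_i-\frac{\nu_i-1}{24}\ge\frac{(\nu_i-1)^2}{24}.
\end{equation}
Also, $R_i=0$ on $\K_1$.

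For $x\in\Lambda_i$, define
\[
v(x)=e_i+\frac1{24}+\sum_{j\ne i}\int G(x,y)\rho_j(y)\,dy .
\]
This is $O(n)$. On $\K$ we have $\int(\hat\rho_i-\rho_i)=\nu_i-1$. Expanding $\Co(\hat\rho_i,\hat\rho_j)$ around $(\rho_i,\rho_j)$ now gives
\begin{equation}\label{eq:compress}
P\widetilde WP=W_M(\Phi)+\sum_iR_i+\sum_{i<j}\Co(d_i,d_j)\quad\text{on }\K .
\end{equation}
Here we used
\[
W_M(\Phi)=\sum_i\big(\Co(\varphi_{i,0}^2,\varphi_{i,0}^2)+e_i\big)+\sum_{i<j}\Co(\rho_i,\rho_j),
\]
and $d_i$ is the compression of $\hat\rho_i-\rho_i$, namely
\begin{equation}\label{eq:fluct}
d_i(x)=(\nu_i-1)|\tau_i(x)|+S_i\,\tau_i(x)+S_i^\dagger\,\overline{\tau_i(x)} .
\end{equation}
The operator $S_i$ moves an electron of either spin from $\varphi_{i,-1}$ to $\varphi_{i,1}$, and $\|S_i\|\le2$.

On $\K_1$ we have $S_i=(X_i+\im Y_i)/2$. By Claim~\ref{cl:int}(iii), on this subspace
\[
\Co(d_i,d_j)=K_{ij}(S_iS_j^\dagger+S_i^\dagger S_j)=\frac{K_{ij}}2(X_iX_j+Y_iY_j).
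\]
The sum over pairs is $cH$ up to an operator of norm $O(n^{-6})$. The sum is traceless, so the least eigenvalue of~\eqref{eq:compress} on $\K_1$ is at most $W_M(\Phi)$.

The operator~\eqref{eq:compress} commutes with every $\nu_i$. If some $\nu_i\ne1$, then $\sum_iR_i\ge1/24$ by~\eqref{eq:penalty}. The last sum in~\eqref{eq:compress} has norm $O(n^{-2})$ by Claim~\ref{cl:int}(ii). So all eigenvalues outside $\K_1$ exceed $W_M(\Phi)$, and the least eigenvalue is attained on $\K_1$.
\end{proof}

\noindent\emph{The two bounds.}
Put
\[
E_*=\En_\lambda(\Phi)+\lambda cE_H,\qquad \V(\sigma)=\V_1(\sigma)+\lambda\int_\Lambda v\sigma .
\]

\begin{claim}\label{cl:upper}
Some pure state $\Psi$ with density $\rho$ has $\En_\lambda(\Psi)\le E_*+O(\lambda n^{-6})$.
\end{claim}

\begin{proof}
Let $\Psi\in\K_1$ have all valence spins up and its qubits in the state $\xi$ of Fact~\ref{fact:neg}. Then $\langle\Psi,S_i\Psi\rangle=0$ for all $i$. By~\eqref{eq:fluct}, the density of $\Psi$ is exactly $\rho$. Hence $W_M(\Psi)=\widetilde W(\Psi)$, which is $W_M(\Phi)+cE_H+O(n^{-6})$ by Claim~\ref{cl:eff}. Claims~\ref{cl:kin} and~\ref{cl:int}(i) complete the proof.
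\end{proof}

\begin{claim}\label{cl:lower}
Every state $\Gamma$ supported in $\Lambda$ satisfies
\[
\En_\lambda(\Gamma)\ge E_*+\V(\rho_\Gamma-\rho)-O(\lambda n^{-6}).
\]
\end{claim}

\begin{proof}
The operator $B=\widetilde W-e$ satisfies $PBP\ge0$ and $\|B\|=O(n^2M)=O(n^{12})$. For a unit vector $\Psi$, splitting it into $P\Psi$ and $(1-P)\Psi$ gives
\[
\langle\Psi,B\Psi\rangle\ge-3\|B\|\,\|(1-P)\Psi\|.
\]
By concavity of the square root, $\tr\Gamma B\ge-3\|B\|\sqrt{\ex(\Gamma)}$. Since $W\ge W_M$, we obtain
\[
W(\Gamma)\ge e+\int v(\rho_\Gamma-\rho)-3\|B\|\sqrt{\ex(\Gamma)} .
\]
Multiply this by $\lambda$ and add the first inequality of Claim~\ref{cl:kin}. The terms that involve $\ex(\Gamma)$ satisfy
\[
\Delta\ex(\Gamma)-3\lambda\|B\|\sqrt{\ex(\Gamma)}\ge-\frac{9\lambda^2\|B\|^2}{4\Delta}=-O(\lambda^2n^{67})=-O(\lambda n^{-6}).
\]
Finally, $e=W(\Phi)+cE_H+O(n^{-6})$ by Claims~\ref{cl:int}(i) and~\ref{cl:eff}.
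\end{proof}

A state with density $\rho$ is supported in $\Lambda$, and for it the term $\V(\rho_\Gamma-\rho)$ vanishes. Let $\rho^\lambda(x)=\lambda^{-3}\rho(x/\lambda)$, which is again explicit. By Claims~\ref{cl:upper} and~\ref{cl:lower} and Fact~\ref{fact:scale}, both functionals satisfy
\begin{equation}\label{eq:final}
F(\rho^\lambda)=\lambda^{-2}\En_\lambda(\Phi)+\lambda^{-1}cE_H+O(\lambda^{-1}n^{-6}).
\end{equation}

The numbers $T(\Phi)$ and $W_M(\Phi)$ are sums of polynomially many integrals in at most six dimensions. The integrands are piecewise Lipschitz, with polynomial bounds, on regions of polynomial size. Quadrature therefore computes them to any inverse-polynomial accuracy in polynomial time. By~\eqref{eq:pot}, truncating the kernel does the same for $c_*$. So we can compute rationals
\begin{align*}
a&=\lambda^{-2}\En_\lambda(\Phi)+\lambda^{-1}c\,\frac{2\alpha+\beta}3+O(\lambda^{-1}n^{-6}),\\
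b&=\lambda^{-2}\En_\lambda(\Phi)+\lambda^{-1}c\,\frac{\alpha+2\beta}3+O(\lambda^{-1}n^{-6}).
\end{align*}
The reduction outputs $(\rho^\lambda,a,b)$. Since $c(\beta-\alpha)=\Omega(n^{-5})$, the error terms are negligible for large $n$. Thus $b-a\ge1$. Moreover, $E_H\le\alpha$ implies $\FLL(\rho^\lambda)\le a$, and $E_H\ge\beta$ implies $\FL(\rho^\lambda)\ge b$.
\end{proof}

In the \emph{spin-density functional}, the state must reproduce a given $2\times2$ spin density matrix at every point. This is the setting of~\cite{SV09}.

\begin{corollary}\label{cor:spin}
Evaluating the spin-density functional, over pure or mixed states, is QMA-hard under Karp reductions.
\end{corollary}

\begin{proof}
The states $\Phi$ and $\Psi$ have the same spin density matrix. It is diagonal, with entries $\sum_i(\varphi_{i,0}^2+|\varphi_{i,1}|^2)$ and $\sum_i\varphi_{i,0}^2$. We output this matrix, rescaled as before. Claim~\ref{cl:upper} still gives the upper bound, and the additional constraints cannot lower the infimum.
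\end{proof}

The \emph{exchange-correlation functional} is
\[
E_{xc}(\rho)=F(\rho)-T_s(\rho)-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy ,
\]
where $T_s(\rho)$ is the infimum of the kinetic energy at density $\rho$. That infimum may be taken over Slater determinants, pure states or mixed states.

\begin{corollary}\label{cor:xc}
For each of these definitions, evaluating $E_{xc}$ is QMA-hard under Karp reductions.
\end{corollary}

\begin{proof}
Since $\Phi$ is a determinant, Claim~\ref{cl:kin} gives
\[
T_s(\rho^\lambda)=\lambda^{-2}T(\Phi)+O(\lambda^{-1}n^{-6})
\]
in all three cases. The double integral for $\rho^\lambda$ can be computed to the same accuracy by~\eqref{eq:pot} and quadrature. We subtract both numbers from $a$ and $b$ and use~\eqref{eq:final}.
\end{proof}

\section{Robust evaluation}

In practice a density is a table of numbers, and it is only matched approximately. Since $F$ is not continuous in the $L^1$ norm, Theorem~\ref{th:main} does not by itself cover this situation. We now define a version of the problem that does.

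An instance of \textsc{RobustFunctional} consists of a number $N$ of electrons, a box $[-R,R]^3$ cut into $t^3$ equal cubes, a rational $y_C$ for each cube $C$, a tolerance $\zeta>0$ and thresholds $0<a<b$. The numbers $N$, $R$, $t$, $b$, $1/\zeta$ and $1/(b-a)$ are at most the length of the input. The \emph{discrepancy} of a state $\Gamma$ is
\[
\max_C\Big|\int_C\rho_\Gamma-y_C\Big| .
\]
In a yes instance, some state supported in the box has discrepancy at most $\zeta$ and energy at most $a$. In a no instance, every state supported in the box with discrepancy at most $2\zeta$ has energy at least $b$.

We first show that the lower bound of the previous section is stable. We keep the notation of that section.

\begin{lemma}\label{lem:stable}
There is $\zeta_0=n^{-O(1)}$ such that every state $\Gamma$ with $\|\rho_\Gamma-\rho\|_1\le\zeta_0$ satisfies $\En_\lambda(\Gamma)\ge E_*-O(\lambda n^{-6})$.
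\end{lemma}

\begin{proof}
Let $d>0$ be a small inverse polynomial, to be chosen last, and put $\zeta_0=d^3$. Below, $\poly(n)$ does not depend on $d$. We may assume that $\En_\lambda(\Gamma)\le E_*\le\poly(n)$.

We first confine $\Gamma$ to the shells. Let $S=\{x:\dist(x,\Lambda^c)<d\}$. Since $\rho(x)\le\poly(n)\dist(x,\Lambda^c)^2$, we have
\[
m:=\int_S\rho_\Gamma\le\poly(n)\,d^3 .
\]
Define
\[
\vartheta(x)=\frac\pi2\max\Big\{0,\,1-\frac{\dist(x,\Lambda^c)}d\Big\},\qquad \Xi=\prod_{k=1}^N\cos\vartheta(x_k).
\]
Consider the $2^N$ products that have a factor $\cos\vartheta(x_k)$ or $\sin\vartheta(x_k)$ for each $k$. Their squares sum to one. By the IMS localization formula~\cite{CFKS87}, the kinetic energies of the corresponding pieces of $\Gamma$ sum to $T(\Gamma)+\frac12\int|\nabla\vartheta|^2\rho_\Gamma$. Their Coulomb energies sum to $W(\Gamma)$. All pieces have nonnegative energy, so
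\[
\En_\lambda(\Xi\Gamma\Xi)\le\En_\lambda(\Gamma)+O(m/d^2).
\]
Since $1-\Xi^2\le\sum_k\mathbf 1_S(x_k)$, the trace of $\Xi\Gamma\Xi$ is at least $1-m$. Let $\Gamma'$ be its normalization. Then $\Gamma'$ is supported in $\Lambda$, and $\|\rho_{\Gamma'}-\rho_\Gamma\|_1\le2Nm$. With $\sigma=\rho_{\Gamma'}-\rho$, we get
\[
\En_\lambda(\Gamma')\le\En_\lambda(\Gamma)+\poly(n)\,d,\qquad\|\sigma\|_1\le\poly(n)\,d^3 .
\]

It remains to bound $\V(\sigma)$. Its volume integrals have polynomially bounded coefficients, so they contribute at most $\poly(n)d^3$. For the trace at $\theta=s\ell$, let $S'=\Lambda\cap\{s\ell<\theta<s\ell+d^2\}$. Averaging over $\theta$ gives
\[
\iint|\sigma(r,s\ell,z)|\,r\,dr\,dz\le d^{-2}\|\sigma\|_1+2\int_{S'}\big(|\nabla\rho_{\Gamma'}|+|\nabla\rho|\big).
\]
Both densities give $S'$ mass at most $\poly(n)d^2$, and both come from states of polynomial kinetic energy. By~\eqref{eq:grad}, the right side is at most $\poly(n)d$. Hence $|\V(\sigma)|\le\poly(n)d$.

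Applying Claim~\ref{cl:lower} to $\Gamma'$ now gives
\[
\En_\lambda(\Gamma)\ge E_*-O(\lambda n^{-6})-\poly(n)\,d .
\]
We choose $d$ so that the last term is at most $\lambda n^{-6}$.
\end{proof}

For membership in QMA we use the following result, as Liu~\cite{Liu06} did for local density matrices.

\begin{fact}[Aharonov and Regev~\cite{AR03}]\label{fact:ar}
Suppose that we are given polynomially many polynomial-size quantum circuits, a target interval for the acceptance probability of each, and an inverse-polynomial margin. It is in QMA to decide whether some mixed input state meets all the targets, or every input state misses some target by at least the margin.
\end{fact}

\begin{theorem}\label{th:robust}
\textsc{RobustFunctional} is QMA-complete under Karp reductions.
\end{theorem}

\begin{proof}
We begin with membership. In this part of the proof, let $\epsilon=(b-a)/4$ and let $W_M$ be the interaction truncated at $M=Nb/\epsilon$. Hardy's inequality gives $\sum_{k<l}|x_k-x_l|^{-2}\le4NT$ as quadratic forms. Since $s-\min\{s,M\}\le s^2/(4M)$, we have
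\begin{equation}\label{eq:hardy}
0\le W-W_M\le NT/M .
\end{equation}
Let $\Pi$ project onto the $N$-electron vectors in which every electron occupies a Dirichlet mode of the box with kinetic energy at most $K$.

In a yes instance, let $\Gamma$ be the promised state. Then $\tr\Gamma(1-\Pi)\le a/K$. The normalization $\Gamma'$ of $\Pi\Gamma\Pi$ is within $2\sqrt{a/K}$ of $\Gamma$ in trace norm. Since $\Pi$ commutes with the Dirichlet kinetic energy, $T(\Gamma')\le T(\Gamma)/(1-a/K)$. The occupation number of each cube and the operator $W_M$ have polynomial norm. So for a suitable polynomial $K$, the state $\Gamma'$ has discrepancy at most $5\zeta/4$ and satisfies $T(\Gamma')+W_M(\Gamma')\le a+\epsilon$.

In a no instance, let $\Gamma'$ be any state on the range of $\Pi$. If $T(\Gamma')+W_M(\Gamma')<b-\epsilon$, then its energy is less than $b$ by~\eqref{eq:hardy}. Its discrepancy must then exceed $2\zeta$.

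There are polynomially many modes, and we represent each spin orbital by a qubit. Every circuit first measures the number of electrons and, if it is not $N$, substitutes a fixed $N$-electron state. Under the Jordan--Wigner transformation, each occupation number and the operator $T+W_M$ are sums of polynomially many Pauli strings. Their coefficients are polynomially bounded, and quadrature computes them to any inverse-polynomial accuracy. Measuring a randomly chosen string gives an acceptance probability that is an affine function of the desired expectation, with inverse-polynomial slope. The two cases above are therefore separated by an inverse-polynomial margin, and Fact~\ref{fact:ar} applies.

For hardness, take $(\rho^\lambda,a,b)$ from Theorem~\ref{th:main} and $\zeta_0$ from Lemma~\ref{lem:stable}. The density $\rho^\lambda$ is supported in $[-1,1]^3$, so we set $R=1$. For a polynomial $t$ to be chosen, put $\zeta=\zeta_0/(6t^3)$, and compute each $y_C$ within $\zeta$ of $\int_C\rho^\lambda$. We pad the input to the required length.

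If $E_H\le\alpha$, the rescaled state of Claim~\ref{cl:upper} shows that this is a yes instance.

Suppose that $E_H\ge\beta$, and that some state $\Gamma$ in the box has discrepancy at most $2\zeta$ and energy less than $b$. The Poincar\'e inequality on each cube gives
\[
\|\rho_\Gamma-\rho^\lambda\|_1\le3\zeta t^3+O(1/t)\big(\|\nabla\rho_\Gamma\|_1+\|\nabla\rho^\lambda\|_1\big).
\]
Both gradient norms are polynomial in $n$ by~\eqref{eq:grad}. For a large enough polynomial $t$, the right side is therefore at most $\zeta_0$. Rescaling preserves $L^1$ distances, so by Lemma~\ref{lem:stable} and Fact~\ref{fact:scale} the energy of $\Gamma$ is at least $\lambda^{-2}E_*-O(\lambda^{-1}n^{-6})$. This exceeds $b$ for large $n$, which is a contradiction.
\end{proof}

\section{Conclusions}

We showed that a single evaluation of the universal functional is QMA-hard, which answers the question of Broadbent and Grilo for density functional theory. We also showed that the robust version of the problem is QMA-complete. In our instances, three things are easy to compute to the accuracy that matters: (1) the density, (2) a determinant that minimizes the kinetic energy at that density, and (3) the energy of that determinant. By~\eqref{eq:final}, the remaining correlation energy is, up to a small error, a multiple of the ground-state energy of an arbitrary antiferromagnetic XY model.

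Several questions remain open. Our densities are very high and vary on very different length scales, and we do not claim that they are ground-state densities of molecules. The complexity of the functional on such densities, raised in~\cite{OIWF22}, is not settled here. Our hardness proofs apply to pure states, but our membership proof uses mixed states and a tolerance. We therefore do not know whether the pure-state version of \textsc{RobustFunctional}, or the exact problem of Theorem~\ref{th:main}, is in QMA.

\end{document}
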